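\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sat}{\operatorname{sat}}
\allowdisplaybreaks

\begin{document}
\title{A Sharp Graphical Feasibility Test for\\ Storage Fleets That Charge and Discharge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which power requests a fleet of heterogeneous storage units can serve. For units that only discharge, Evans, Tindemans and Angeli reduced this question to a comparison of two curves. We allow requests of either sign, with unlimited recharging and cross-charging of lossless units, and find the best test against the same capacity curve. Our test is necessary for feasibility, and it becomes sufficient when the power ratings are multiplied by $\alpha=1/(1-\sin\theta)=3.0638\ldots$, where $\theta=\cos\theta$. No additional energy capacity is needed. The factor holds for every fleet size and horizon, and neither additional energy capacity nor another transform of the request can reduce it. The same threshold governs dispatch without forecasts: power ratings enlarged by any factor above one, together with energy capacities enlarged by a fleet-independent factor, compensate for a complete lack of foresight.
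\end{abstract}

\section*{Nomenclature}
\noindent
\begin{tabular}{@{}lp{6.4cm}@{}}
$\bar p_i,\ \bar e_i,\ d_i$ & Rating, capacity and duration of device $i$\\
$x_i^+,\ x_i^-$ & Initial time to empty and time to full\\
$P,\ S$ & Requested power and its running integral\\
$\Omega,\ \Omega^\pm$ & Capacity curves of $d$ and of $x^\pm$\\
$W,\ W^\pm$ & Window transforms of the request\\
$\theta,\ \alpha$ & Root of $\theta=\cos\theta$, and $1/(1-\sin\theta)$\\
$[z]_+$ & $\max\{z,0\}$
\end{tabular}

\section{Introduction}
\subsection{Background}
An aggregator of storage needs a short description of what its fleet can deliver. Evans, Tindemans and Angeli \cite{ETA} gave one for fleets that only discharge: a request is feasible exactly when its $E$-$p$ transform lies below the capacity curve of the fleet. They listed charging requests and cross-charging as future work. Many services, including frequency regulation and the balancing of renewable output, reverse the flow of power repeatedly and so fall outside their theorem.

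Later work has relaxed the restriction in particular cases. Shortfalls are treated in \cite{ENS}, a single discharge followed by recovery in \cite{Recovery}, and availability windows without cross-charging in \cite{ADS}. Zachary \emph{et al.} \cite{Sched} identified situations in which cross-charging does and does not help, and non-anticipatory policies for general signals are studied in \cite{Zachary}.

For lossless devices in discrete time, the feasible set is known exactly through exponentially many inequalities \cite{Wen}, which define a generalised polymatroid \cite{Mukhi}. This permits efficient optimisation but gives no low-dimensional summary. Among recent compact models, that of Elsaadany and Almassalkhi \cite{EA} accommodates losses but requires a common ratio of power to energy. Hanser \cite{Hanser} summarises a fleet by its sustained-power envelope, which is equivalent to the capacity curve, and assesses this summary by simulation. Li \emph{et al.} \cite{Li} defined the price of causality and computed it for certain battery procurement problems.

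The closest mathematical antecedent lies in interpolation theory. The $K$-divisibility theorem of Brudnyi and Krugljak \cite{BK}, with the constant of Cwikel, Jawerth and Milman \cite{CJM}, implies a version of our Corollary~\ref{cor:free} in which both power and energy are enlarged by $3+2\sqrt2\approx5.83$. The lower bounds on $K$-divisibility constants known to us are below $2$; see \cite{AC} for background.

\subsection{Contribution of this paper}
We remove the discharge-only hypothesis of \cite{ETA} and determine exactly how much of its conclusion survives.
\begin{itemize}
\item We give a curve test for signed requests that is necessary, and that is sufficient up to the factor $\alpha=3.0638\ldots$ in power, with no loss in energy.
\item We prove that $\alpha$ is optimal among all transforms of the request. In particular, no exact test against the capacity curve exists.
\item We show that causal policies attain every power factor above $\alpha$ with a fleet-independent energy factor. A simpler policy attains the least possible energy factor, $2$, with power factor $3.591\ldots$.
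\item We obtain the sharp constant for splitting a function along a sum of concave moduli of continuity.
\end{itemize}

\subsection{Motivating example}\label{sec:ex}
Take two fully charged devices, of sizes (3~kWh, 4~kW) and (95~kWh, 4~kW). In each hour of a day, the fleet must supply 8~kW for 45 minutes and then absorb 8~kW for 15 minutes. No time window asks for more energy than the devices can deliver in a window of that length. Nevertheless the request fails in the second hour, because the small device gives up 3~kWh in each cycle and can regain only 1~kWh. Larger inverters would cure this. The question is how much larger they must be, over all fleets and all requests.

\subsection{Organisation of the paper}
Section~\ref{sec:form} sets up the model and Section~\ref{sec:res} states the results. Section~\ref{sec:num} works through two examples, Section~\ref{sec:disc} gives a consequence in analysis, and Section~\ref{sec:conc} lists what remains open. The proofs are in the Appendix.

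\section{Mathematical Formulation}\label{sec:form}
\subsection{Problem description}
A fleet has $n$ lossless devices. Device $i$ has rating $\bar p_i>0$, capacity $\bar e_i\ge0$, and dynamics
\begin{equation}\label{eq:dyn}
\dot e_i=-u_i,\qquad |u_i|\le\bar p_i,\qquad 0\le e_i\le\bar e_i .
\end{equation}
A \emph{request} is a bounded measurable function $P\colon[0,T]\to\mathbb R$, and we put $S(t)=\int_0^tP$. It is \emph{feasible} if some inputs satisfy \eqref{eq:dyn} and $\sum_iu_i=P$ almost everywhere. The inputs may have different signs, so cross-charging is allowed. A policy is \emph{causal} if the energies $e_i(t)$ that it produces depend only on the restriction of $P$ to $[0,t]$. Define
\[
x_i^+=\frac{e_i(0)}{\bar p_i},\quad
x_i^-=\frac{\bar e_i-e_i(0)}{\bar p_i},\quad
d_i=x_i^++x_i^- .
\]

\begin{definition}
The initial state is \emph{ordered} if the devices can be numbered so that both $x_i^+$ and $x_i^-$ are non-decreasing in $i$.
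\end{definition}

Any state in which all devices hold the same fraction of their capacity is ordered. This includes full, empty and half-charged fleets, and such a state can be reached from any other by cross-charging at zero net output.

The \emph{$(\rho,\beta)$-enlargement} of a fleet has its ratings multiplied by $\rho$, and its capacities and initial energies multiplied by $\beta$.

\subsection{Capacity curves}
For a vector $x\ge0$ and $p\ge0$, the capacity curve of \cite{ETA} can be written as
\begin{equation}\label{eq:Omega}
\Omega_x(p)=\max_{h\ge0}\Big\{\sum_i\bar p_i\min(h,x_i)-ph\Big\}.
\end{equation}
If $x_1\le\dots\le x_n$ and $m_k=\sum_{i>k}\bar p_i$, then
\begin{equation}\label{eq:knots}
\Omega_x(m_k)=\sum_{i\le k}\bar p_ix_i,\qquad k=0,\dots,n.
\end{equation}
The curve is linear between these points and zero beyond $m_0$. We write $\Omega^\pm=\Omega_{x^\pm}$ and $\Omega=\Omega_d$. By \eqref{eq:knots}, $\Omega=\Omega^++\Omega^-$ in an ordered state. A $(\rho,\beta)$-enlargement changes $\Omega(p)$ into $\beta\Omega(p/\rho)$, and likewise $\Omega^\pm$.

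In this notation, \cite[Theorem~III.8]{ETA} states that $P\ge0$ can be served with all $u_i\ge0$ if and only if
\begin{equation}\label{eq:old}
E_P(p):=\int_0^T[P(t)-p]_+\,dt\le\Omega^+(p)\quad\text{for all }p\ge0 .
\end{equation}

\section{Results on Feasibility}\label{sec:res}
\subsection{Window transform}
When devices can recover between peaks, the excess energy of different peaks should no longer be added up. We use the worst single window instead, as in the burstiness bounds of network calculus \cite{Cruz}.

\begin{definition}
For $p\ge0$, the \emph{window transforms} of $P$ are
\begin{align*}
W(p)&=\max_{0\le s\le t\le T}\big\{|S(t)-S(s)|-p(t-s)\big\},\\
W^\pm(p)&=\max_{0\le t\le T}\big\{\pm S(t)-pt\big\}.
\end{align*}
The request \emph{passes the test with factor $\rho$} if, for all $p\ge0$ and both signs,
\begin{equation}\label{eq:test}
W^\pm(p)\le\Omega^\pm(\rho p),\qquad W(p)\le\Omega^+(\rho p)+\Omega^-(\rho p).
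\end{equation}
\end{definition}

These curves are convex and non-increasing. If $P\ge0$ then $W\le E_P$. If $P$ is also non-increasing, then $W=W^+=E_P$ and $W^-=0$, so the test with factor $1$ is precisely \eqref{eq:old}.

A non-decreasing concave function is the lower envelope of its supporting lines. Hence \eqref{eq:Omega} shows that $W(p)\le\Omega_x(\rho p)$ holds for all $p$ if and only if
\begin{equation}\label{eq:env}
|S(t)-S(s)|\le\sum_i\bar p_i\min\Big(\frac{t-s}{\rho},x_i\Big)\quad\text{for all }s\le t .
\end{equation}
The same holds for $W^\pm$, with $s=0$ and $\pm S(t)$ on the left.

The next lemma shows that $W$ is the right transform.

\begin{lemma}\label{lem:max}
For $p>0$, $W(p)$ is the least value of $\Omega(p)$ among all fleets that can serve $P$ from some initial state.
\end{lemma}

\subsection{The sharp test}
Let $\theta=0.739085\ldots$ solve $\theta=\cos\theta$, and put
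\[
\alpha=\frac1{1-\sin\theta}=3.063838\ldots .
\]

\begin{theorem}\label{thm:main}
\emph{(a)} From any initial state, every request that passes the test with factor $\alpha$ is feasible.

\emph{(b)} Every feasible request passes the test with factor $1$ if the initial state is ordered, and with factor $1/2$ in any case.

\emph{(c)} For all $0<\rho<\alpha$ and $\beta\ge1$ there are a half-charged fleet and a piecewise constant request with the following properties. The request passes the test with factor $1$, but the $(\rho,\beta)$-enlargement cannot serve it from any initial state.
\end{theorem}

The request in (c) passes the test of the enlarged fleet with factor $\rho$, so the constant in (a) cannot be lowered. When the aggregator may choose the initial state, a single curve is enough.

\begin{corollary}\label{cor:free}
If $P$ is feasible from some initial state, then $W\le\Omega$. If $W(p)\le\Omega(\alpha p)$ for all $p$, then $P$ is feasible from some initial state.
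\end{corollary}

No other transform does better. Suppose that each request is assigned a curve that lies below $\Omega$ for every fleet able to serve it. By Lemma~\ref{lem:max} that curve lies below $W$ for $p>0$. It therefore accepts the requests of Theorem~\ref{thm:main}(c), and cannot be sufficient with a factor below $\alpha$.

\subsection{Causal dispatch}
Feasibility allows the dispatcher to know the whole request in advance. The next result bounds the value of that knowledge.

\begin{theorem}\label{thm:price}
Let $0<\varepsilon\le1$. For every fleet, the half-charged $(1+7\varepsilon,\ 5\cdot10^5\varepsilon^{-8})$-enlargement has a causal policy that serves every request which the original fleet can serve from some initial state.
\end{theorem}

Call a pair $(\rho,\beta)$ of positive numbers \emph{causally sufficient} if every half-charged fleet has one causal policy that serves all requests satisfying $\beta W(p)\le\Omega(\rho p)$ for all $p$.

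\begin{theorem}\label{thm:causal}
\emph{(a)} For each $\rho>\alpha$ some pair $(\rho,\beta)$ is causally sufficient. No pair with $\rho<\alpha$ is.

\emph{(b)} The pair $(r,2)$ is causally sufficient, where $r=3.591\ldots$ solves $r\ln r=r+1$. No pair with $\beta<2$ is.
\end{theorem}

\section{Numerical Results}\label{sec:num}
Both examples can be checked by hand. Powers are in kW and energies in kWh.

\subsection{A request on the capacity curve}
In the example of Section~\ref{sec:ex}, $W^-=0$ and
\[
W(p)=W^+(p)=\max\{98-23.75p,\ 6-0.75p,\ 0\}=\Omega(p).
\]
Thus a request can lie exactly on the capacity curve and be infeasible. If the ratings are multiplied by $\rho$, the small device must have a net output of at least $144-95\rho$ by the end of the last discharge. This forces $\rho\ge141/95\approx1.48$.

The factor $3/2$ suffices. The small device supplies 2~kW and absorbs 6~kW in each cycle, except that it supplies 4~kW in the last. The proof of Theorem~\ref{thm:main}(c) nests such cycles over many time scales.

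\subsection{A request that needs recharging}
Take full devices of sizes (1~kWh, 30~kW) and (12~kWh, 2~kW). Request twelve pulses of 10~kW, each lasting six minutes, starting every two hours from time zero. Then $E_P(2)=9.6>1=\Omega^+(2)$, so \eqref{eq:old} rejects the request. However, $W^-=0$ and
\begin{align*}
W(p)=W^+(p)&=\max\{12-22.1p,\ 1-0.1p,\ 0\},\\
\Omega(p)=\Omega^+(p)&=\max\{13-6p,\ (32-p)/30,\ 0\}.
\end{align*}
Since $W(p)\le\Omega(3.1p)$, Theorem~\ref{thm:main} certifies that the request is feasible with cross-charging.

\section{Discussion}\label{sec:disc}
The inner and outer tests use the same curves and differ only by a horizontal rescaling. Since $\alpha$ is independent of $n$ and $T$, they bracket the feasible set of a large fleet over a long horizon as reliably as that of a small one.

The result also has a formulation without storage. Call $\omega$ a \emph{concave modulus} if it is continuous, concave and non-decreasing, with $\omega(0)=0$.

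\begin{corollary}\label{cor:K}
Let $\omega_1,\dots,\omega_J$ be concave moduli, and let $S\colon[0,T]\to\mathbb R$ satisfy $|S(t)-S(s)|\le\sum_j\omega_j(|t-s|)$. Then $S=\sum_jS_j$ with $|S_j(t)-S_j(s)|\le\alpha\,\omega_j(|t-s|)$. No smaller constant works for all $J$.
\end{corollary}

This is the sharp form of $K$-divisibility for continuous and Lipschitz functions modulo constants, whose $K$-functional is a rescaling of the least concave majorant of the modulus of continuity \cite{BK}. In particular, the universal constant in the Brudnyi--Krugljak theorem is at least $\alpha$. The discharge-only criterion corresponds to the couple $(L^1,L^\infty)$, for which the constant is $1$.

\section{Conclusions and Future Work}\label{sec:conc}
The capacity curve continues to describe a fleet that charges and discharges, up to a factor in power whose exact value is $1/(1-\sin\theta)$.

Three matters are not settled here. For a prescribed initial state that is not ordered, our necessary and sufficient conditions differ by $2\alpha$ rather than $\alpha$. For causal dispatch we have found the limits of the two factors separately, but we do not know whether $(\alpha,2)$ is causally sufficient, and the energy factor in Theorem~\ref{thm:price} is too large for practical use. Finally, the model excludes losses and unequal charge and discharge ratings.

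\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection{Proof of Lemma~\ref{lem:max} and Theorem~\ref{thm:main}(b)}
In a window of length $h$, the net output of device $i$ is at most $\bar p_i\min(h,d_i)$ in absolute value. Summing over $i$ and using \eqref{eq:env} gives $W\le\Omega$ for every feasible request. Windows that start at $0$ give $W^\pm\le\Omega^\pm$ in the same way. This proves (b) for ordered states. For other states, the inequality $\min(h,d_i)\le\min(h,x_i^+)+\min(h,x_i^-)$ gives $\Omega(p)\le\Omega^+(p/2)+\Omega^-(p/2)$, which completes (b).

For the lemma, let $w(t)=\min_s\{S(s)+p|t-s|\}$. This function is $p$-Lipschitz, and $0\le S-w\le W(p)$. A device of rating $p$ and large capacity can deliver $\dot w$. A device of rating $\|P\|_\infty+p$ and capacity $W(p)$ can deliver $P-\dot w$. For this fleet, \eqref{eq:Omega} gives $\Omega(p)\le W(p)$. \hfill$\blacksquare$

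\subsection{Proof of Theorem~\ref{thm:main}(a)}
We express feasibility through cuts, show that the cheapest cuts are nested, and bound them with a potential function.

\subsubsection{Reduction to ordered states}
Splitting a device into proportional pieces changes neither $\Omega^\pm$ nor the feasible set. Suppose that no device minimises both $x^+$ and $x^-$. Let $i$ minimise $x^+$ and let $j$ minimise $x^-$. Take from each a piece of rating $\min(\bar p_i,\bar p_j)$, and exchange the values of $x^-$ of the two pieces. This preserves $\Omega^\pm$.

The exchange cannot enlarge the feasible set. Indeed, let the new pieces have cumulative outputs per unit rating $v(t)\in[-x_j^-,x_i^+]$ and $v'(t)\in[-x_i^-,x_j^+]$. Then the old pieces $i$ and $j$ can follow $\min(v,v')$ and $\max(v,v')$ respectively.

Set aside every piece that attains both minima, and repeat with the others. Each exchange reduces the number of remaining devices that attain one of the two minima. One of the minimal values is therefore eventually exhausted, and the process terminates. The resulting fleet is ordered, so we may assume that $x_i^+$ and $x_i^-$ are non-decreasing in $i$.

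\subsubsection{Cuts}
Divide $[0,T]$ into $N$ slots of length $\Delta$. It suffices to find, for each $N$, a dispatch that delivers the correct energy in every slot. The functions $e_i$ are then uniformly bounded and Lipschitz, and a uniformly convergent subsequence gives an exact dispatch.

Gale's theorem \cite{Gale} concerns a capacitated network whose net demands sum to zero. It states that the demands can be met if and only if the net demand of every set of nodes is at most the total capacity of the arcs entering that set.

Use a node $j$ for each slot, with demand equal to the integral of $P$ over that slot. Use a node $(i,j)$ for each device and slot, with demand zero. Identify all the nodes $(i,N+1)$ with one terminal node of demand $-S(T)$. Join $(i,j)$ and $j$ by arcs of capacity $\bar p_i\Delta$ in both directions. Give the arc from $(i,j+1)$ to $(i,j)$ capacity $\bar p_ix_i^+$, and the reverse arc capacity $\bar p_ix_i^-$. The net flow from $(i,j+1)$ to $(i,j)$ is the cumulative output of device $i$ after slot $j$, so flows correspond to dispatches.

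Passing to the complement of a set has the same effect as replacing $P$ by $-P$ and exchanging $x^+$ with $x^-$. The test is invariant under this change, so we need only consider sets that omit the terminal node.

Call a function a \emph{pattern} if it is equal to $\pm1$ on each slot and to $-1$ after $T$. Let $N^\downarrow(g)$ and $N^\uparrow(g)$ count the downward and upward jumps of a pattern $g$ in $(0,T]$. Encode membership of the nodes $j$ by a pattern $f$, and membership of the nodes $(i,j)$ by a pattern $g_i$. Gale's condition becomes
\begin{equation}\label{eq:cut}
\int_0^T(f+1)P\le\sum_i\bar p_iJ_i(g_i),
\end{equation}
where
\[
J_i(g)=\int_0^T|f-g|+2x_i^+N^\downarrow(g)+2x_i^-N^\uparrow(g).
\]
Fix $f$. It suffices to prove \eqref{eq:cut} for one choice of minimisers $g_i$ of $J_i$. Put $x_0^\pm=d_0=0$, so that $g_0=f$ minimises $J_0$.

\begin{lemma}\label{lem:nest}
The minimisers can be chosen so that, for $0\le i<n$, every jump of $g_{i+1}$ is a jump of $g_i$ in the same direction.
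\end{lemma}
\begin{proof}
Given $g=g_i$, choose a minimiser $g'$ of $J_{i+1}$ that differs from $g$ on as few slots as possible. Suppose that $g'$ has a jump at $t$ which $g$ does not have in the same direction. Then $g\ne g'$ on one side of $t$. Let $I$ be the maximal interval adjacent to $t$ on that side on which both patterns are constant.

Exchange the values of $g$ and $g'$ on $I$. This preserves the sum of the integral terms of $J_i(g)$ and $J_{i+1}(g')$. We claim that the sum of the jump costs does not increase.

If $I$ starts at $0$, then $g'$ loses its jump at $t$, while $g$ either gains a jump in the same direction or loses a jump. The claim follows from $x_i^\pm\le x_{i+1}^\pm$.

Otherwise, a pattern that jumps at neither end of $I$ gains one jump in each direction. A pattern that jumps at both ends loses one in each direction, and a pattern that jumps at exactly one end keeps its counts. By maximality, $g$ or $g'$ jumps at the end other than $t$. If $g'$ does, the total change is at most $2d_i-2d_{i+1}\le0$. If $g$ does, neither cost increases.

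Since $g$ minimises $J_i$, the modified $g'$ also minimises $J_{i+1}$. It differs from the original $g$ on fewer slots, a contradiction.
\end{proof}

\subsubsection{The potential}
Put $C=(1-\sin\theta)/\cos\theta$, so that $\alpha C\theta=1$. For $|\psi|\le\theta$ and $|\xi|\le1$ define
\begin{align*}
\nu(\psi)&=\frac{C(1+\sin\psi)}{\cos\psi}=\frac{C\cos\psi}{1-\sin\psi},\\
L(\psi,\xi)&=1-C\cos\psi-\xi\sin\psi .
\end{align*}
Then $\nu$ is positive and strictly increasing, with $\nu(\theta)=1$. Also $L(-\psi,-\xi)=L(\psi,\xi)$ and $L(\theta,1)=0$. Direct calculation gives
\begin{align}
1-\xi-L(\psi,\xi)&=(1-\sin\psi)\,(\nu(\psi)-\xi),\label{eq:L1}\\
-\partial_\psi L(\psi,\xi)-C&=\cos\psi\,(\xi-\nu(\psi)).\label{eq:L2}
\end{align}

We construct functions $\psi_k\colon[0,T]\to[-\theta,\theta]$ for $k=n,\dots,0$, starting from $\psi_{n+1}\equiv-\theta$. Let $\mathcal I_k$ be the collection of maximal intervals in $[0,T]$ on which $g_k$ is constant. By Lemma~\ref{lem:nest} and induction, $\psi_{k+1}$ is constant on each $I\in\mathcal I_k$.

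Let $\gamma$ be the value of $g_k$ on $I$, and let $\xi$ be the mean of $f$ on $I$. Take the least $\delta_I\ge0$ such that $\nu(\gamma\psi_{k+1}+\delta_I)\ge\gamma\xi$. It exists because $\nu(\theta)=1$. Set $\psi_k=\psi_{k+1}+\gamma\delta_I$ on $I$, and write
\[
\Phi_k=\int_0^TL(\psi_k,f),\qquad \ell_k=\sum_{I\in\mathcal I_k}\delta_I|I| .
\]
Since $L$ is affine in its second argument, $I$ contributes $|I|L(\gamma\psi_k,\gamma\xi)$ to $\Phi_k$. By \eqref{eq:L1}, this is at most $|I|(1-\gamma\xi)=\int_I|f-g_k|$. While the first argument rises from $\gamma\psi_{k+1}$ to $\gamma\psi_k$ we have $\nu<\gamma\xi$, so \eqref{eq:L2} gives $\Phi_{k+1}-\Phi_k\ge C\ell_k$.

At $k=0$ we have $\gamma\xi=1$ on every interval. Hence $\psi_0=\theta f$ and $\Phi_0=0$, and therefore
\begin{equation}\label{eq:len}
C\sum_{k<i}\ell_k\le\Phi_i\le\int_0^T|f-g_i|,\qquad i=1,\dots,n.
\end{equation}

\subsubsection{Applying the test}
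Let $\chi_k=\psi_k-\psi_{k+1}$, extended by zero after $T$. Then $\sum_{k=0}^n\chi_k=\theta(f+1)$.

If $g_k=-1$ on the last slot, then so is every $g_l$ with $l\ge k$, by Lemma~\ref{lem:nest}. In that case $\psi_k=\psi_{k+1}=-\theta$ there. Thus every $I\in\mathcal I_k$ with $\delta_I>0$ ends at a jump of $g_k$. It follows that $\chi_k$ jumps only where $g_k$ does, in the same direction, and by the sum of the adjacent values $\delta_I$.

Put $A_k^\pm=\Omega^\pm(m_k)=\sum_{i\le k}\bar p_ix_i^\pm$. At $p=m_k/\alpha$, the test gives
\[
\gamma\int_IP\le\frac{m_k}{\alpha}|I|+
\begin{cases}
A_k^{\gamma}&\text{if $I$ starts at $0$},\\
A_k^++A_k^-&\text{otherwise}.
\end{cases}
\]
Multiplying by $\delta_I$ and summing over $I\in\mathcal I_k$ yields
\begin{equation}\label{eq:level}
\int_0^T\chi_kP\le\frac{m_k\ell_k}{\alpha}+A_k^+V_k^\downarrow+A_k^-V_k^\uparrow ,
\end{equation}
where $V_k^\downarrow$ and $V_k^\uparrow$ are the total sizes of the downward and upward jumps of $\chi_k$ in $(0,T]$.

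Now sum \eqref{eq:level} over $k$. By \eqref{eq:len} and $\alpha C\theta=1$, the first terms contribute
\[
\frac1\alpha\sum_i\bar p_i\sum_{k<i}\ell_k\le\theta\sum_i\bar p_i\int_0^T|f-g_i| .
\]
For the other terms, fix a downward jump $t$ of $f$, and let $k(t)$ be the largest index for which $g_k$ jumps at $t$. The jumps of the $\chi_k$ at $t$ are all downward, have total size $2\theta$, and vanish for $k>k(t)$. Their contribution is therefore at most
\[
2\theta A^+_{k(t)}=2\theta\sum_{i:\ g_i\text{ jumps at }t}\bar p_ix_i^+ .
\]
Upward jumps are treated in the same way, with $x_i^-$. Dividing by $\theta$ gives \eqref{eq:cut}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}(c)}
Fix $\rho>0$ and $\beta\ge1$. We construct fleets and requests indexed by $Q>1$ and $N\ge2$, all passing the test with factor $1$. We then show that if the enlargement serves the request in every case, then $\rho\ge\alpha$.

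\subsubsection{The request and the fleet}
Let $q_0=0$, and let $1=q_1<\dots<q_N=Q$ be equally spaced. Take $T=1$, $P_1\equiv1$ and the trivial partition $\Pi_1$.

Suppose that $P_k$ equals $q_k$ or $-q_k$ on each cell of a partition $\Pi_k$ into intervals. Put $\epsilon_k=1/(8\beta QN\,\#\Pi_k)$ and cut each cell into intervals of length at most $\epsilon_k$. Split each of these in the proportions $(1+q_k/q_{k+1})/2$ and $(1-q_k/q_{k+1})/2$, obtaining $\Pi_{k+1}$. Let $P_{k+1}$ have magnitude $q_{k+1}$, with the sign of $P_k$ on the first part and the opposite sign on the second. The request is $P=P_N$.

On each of the intervals of length at most $\epsilon_k$, the mean of $P$ is $P_k$. Hence, with $\epsilon_0=1$ and $\epsilon_N=0$,
\begin{equation}\label{eq:Sbound}
|S(t)-S(s)|\le q_k(t-s)+4Q\epsilon_k,\qquad 0\le k\le N .
\end{equation}

For $k=1,\dots,N$, give device $k$ the rating $\bar p_k=q_k-q_{k-1}$ and the capacity $8Q\epsilon_{k-1}$, and let it be half-charged. For $h\ge0$,
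\[
\sum_{k=1}^N\min(\bar p_kh,4Q\epsilon_{k-1})\ge\min_{0\le k\le N}(q_kh+4Q\epsilon_k),
\]
as one sees by considering the first term, if any, whose minimum is its second argument. By \eqref{eq:env} and \eqref{eq:Sbound}, $W^\pm\le W\le\Omega^+=\Omega^-$. Thus the test with factor $1$ is passed.

Suppose that the enlargement serves $P$ with inputs $u_k$. Let $|f|\le1$, and let $|g_k|\le1$ be constant on the cells of $\Pi_k$. The capacity of device $k+1$ gives $|\int g_ku_{k+1}|\le8\beta Q\epsilon_k\,\#\Pi_k=1/N$. Using the ratings for the remaining terms, we obtain
\begin{equation}\label{eq:dual}
\int_0^1fP\le\rho+1+\rho\sum_{k=1}^{N-1}(q_{k+1}-q_k)\int_0^1|f-g_k| .
\end{equation}

\subsubsection{An auxiliary process}
Let $(\sigma_s)_{s\ge1}$ start at $+1$ and change sign at rate $1/(2s)$. This is a continuous-time form of the coin-turning process of \cite{EV}. It satisfies $\E[\sigma_{s'}\mid\sigma_s]=\sigma_ss/s'$ for $s'\ge s$. Consequently $s\sigma_s$ is a martingale, and $(q_k\sigma_{q_k})_{k\le N}$ has the law of $(P_k(t))_{k\le N}$ for $t$ uniform on $[0,1]$.

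Let $\varphi_1=0$. Between sign changes of $\sigma$, let
\[
\frac{d\varphi}{ds}=\frac{1-\sin\varphi}{s\cos\varphi},
\]
and at each sign change replace $\varphi$ by $-\varphi$. Let $\tau$ be the first time at which $\varphi=\theta$, and put $\zeta=\min(\tau,Q)$. Up to time $\tau$ we have $|\varphi|\le\theta$.

The generator $\mathcal A$ of $(s,\sigma,\varphi)$ satisfies
\[
\mathcal A\big[s\,a(\varphi)\big]=\frac{a(\varphi)+a(-\varphi)}2+a'(\varphi)\frac{1-\sin\varphi}{\cos\varphi}
\]
for smooth $a$. We have $\nu'(\varphi)=C/(1-\sin\varphi)$ and $\nu(\varphi)+\nu(-\varphi)=2C/\cos\varphi$. These give
\begin{align}
\mathcal A\big[\sigma\nu(\varphi)\big]
&=\frac\sigma s\Big(\frac C{\cos\varphi}-\frac{\nu(\varphi)+\nu(-\varphi)}2\Big)=0,\label{eq:M1}\\
\mathcal A\big[s(\cos\varphi-\varphi)\big]&=0,\label{eq:M2}\\
\mathcal A\big[s(1-\nu(\varphi)+C\varphi)\big]&=1-\nu(\varphi).\label{eq:M3}
\end{align}
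All these functions and the jump rate are bounded up to time $\zeta$, so Dynkin's formula applies. Define
\[
\Gamma=\E[\zeta\nu(\varphi_\zeta)],\qquad
\Lambda=\E\int_1^\zeta(1-\nu(\varphi_s))\,ds .
\]

\subsubsection{Choice of test functions}
Put $F=\sigma_\zeta\nu(\varphi_\zeta)$ and $G_s=\sigma_{s\wedge\zeta}$. Let $f$ and $g_k$ be the conditional expectations of $F$ and $G_{q_k}$ given $(\sigma_{q_1},\dots,\sigma_{q_N})$. We regard them as functions on $[0,1]$ by substituting the signs of $P_1(t),\dots,P_N(t)$. By the Markov property, $g_k$ depends only on the first $k$ signs. It is therefore constant on the cells of $\Pi_k$.

Optional stopping for $s\sigma_s$ gives $\int fP=\E[FQ\sigma_Q]=\E[F\zeta\sigma_\zeta]=\Gamma$. By Jensen's inequality and \eqref{eq:M1},
\begin{align*}
\int_0^1|f-g_k|&\le\E|F-G_{q_k}|=1-\E[FG_{q_k}]\\
&=\E\big[1-\nu(\varphi_{q_k\wedge\zeta})\big].
\end{align*}
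The function $s\mapsto\E[1-\nu(\varphi_{s\wedge\zeta})]$ is continuous. Its integral over $[1,Q]$ is $\Lambda$, because $\nu(\varphi_\tau)=1$. Letting $N\to\infty$ in \eqref{eq:dual} therefore gives
\begin{equation}\label{eq:GL}
\Gamma\le\rho\Lambda+\rho+1 .
\end{equation}

\subsubsection{The limit $Q\to\infty$}
By \eqref{eq:M2}, $\E[\zeta(\cos\varphi_\zeta-\varphi_\zeta)]=1$. On $[-\theta,\theta]$ we have $\nu'\le1/\cos\theta=1/\theta$ and $\cos\varphi\ge\theta$. Hence $1-\nu(\varphi)\le(\cos\varphi-\varphi)/\theta$, and so
\begin{equation}\label{eq:defect}
\E[\zeta(1-\nu(\varphi_\zeta))]\le1/\theta .
\end{equation}
Using \eqref{eq:M3}, $\varphi_\zeta\le\theta$, $1/\alpha=C\theta$ and \eqref{eq:defect}, we find
\begin{align*}
\Lambda-\frac\Gamma\alpha
&=\E\big[\zeta\big(1-(1+C\theta)\nu(\varphi_\zeta)+C\varphi_\zeta\big)\big]-(1-C)\\
&\le(1+C\theta)\,\E[\zeta(1-\nu(\varphi_\zeta))]<2 .
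\end{align*}

The martingale in \eqref{eq:M2} vanishes at $\tau$, because $\cos\theta=\theta$. Stopping it at $s\wedge\tau$ gives $1\le2s\,\mathbb P(\tau>s)$. Hence $\E\zeta\ge1+\frac12\ln Q$, and \eqref{eq:defect} shows that $\Gamma\to\infty$ as $Q\to\infty$.

Finally, \eqref{eq:GL} gives $(1-\rho/\alpha)\Gamma\le3\rho+1$ for every $Q$. This forces $\rho\ge\alpha$. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:free}}
Necessity is part of Lemma~\ref{lem:max} (the case $p=0$ is covered by its proof). For sufficiency put $c=\sum_i\bar e_i$, which we may assume positive, and let
\[
H=\alpha\max_id_i,\qquad \omega(h)=\sum_i\bar p_i\min(h/\alpha,d_i).
\]
Then $|S(t)-S(s)|\le\omega(t-s)$ by \eqref{eq:env}, and $c\min(h/H,1)\le\omega(h)\le c$. Let $S_0$ be the midpoint of the range of $S$, so that $|S_0|\le c/2$.

Define $\tilde S$ to run linearly from $0$ to $-S_0$ on $[0,H]$, to stay constant on $[H,2H]$, and to equal $S(t-2H)-S_0$ afterwards. Then
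\[
|\tilde S(t)|\le\frac c2\min(t/H,1)\le\sum_i\bar p_i\min(t/\alpha,d_i/2).
\]
The increments of $\tilde S$ are also bounded by $\omega$. For windows of length at least $H$ this follows from $|\tilde S|\le c/2$, and a shorter window meets only one of the two non-constant portions.

By Theorem~\ref{thm:main}(a), the half-charged fleet can serve the derivative of $\tilde S$. Its state at time $2H$ is the required initial state. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:price}}
We begin with a lemma which shows that only cumulative energy constraints need to be respected.

\begin{lemma}\label{lem:real}
Let a fleet be half-charged. Suppose that functions $Z(m,t)$, $m\ge0$, depend causally on the request and satisfy $Z(m,0)=0$, $Z(0,t)=S(t)$ and $|Z(m,t)|\le\Omega(m)/2$. Suppose also that $Z(m,\cdot)-Z(m',\cdot)$ is $|m-m'|$-Lipschitz for all $m,m'$. Then a causal policy serves the request.
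\end{lemma}
\begin{proof}
Number the devices by increasing duration, and put $\xi_i(t)=(Z(m_i,t)-Z(m_{i-1},t))/\bar p_i$. These functions are $1$-Lipschitz. Since $\Omega(m_0)=0$, we have $\sum_{i\le k}\bar p_i\xi_i=Z(m_k,\cdot)$.

Let $v(t)$ minimise $\sum_i\bar p_i(v_i-\xi_i(t))^2$ over the convex set
\[
\mathcal K=\big\{v:\ |v_{i+1}-v_i|\le(d_{i+1}-d_i)/2\text{ for }i<n\big\}.
\]
This set is invariant under adding a constant to all coordinates. The projection therefore commutes with such additions, and $\sum_i\bar p_iv_i=\sum_i\bar p_i\xi_i=S$.

The projection is also monotone. If $\xi\le\xi'$ have projections $v$ and $v'$, then the coordinatewise minimum and maximum of $v$ and $v'$ lie in $\mathcal K$. Using them in place of $v$ and $v'$ does not increase the sum of the two objectives, so uniqueness gives $v\le v'$. Monotonicity and commutation with constants make the projection non-expansive in the maximum norm. Hence each $v_i$ is $1$-Lipschitz, and $v(0)=0$.

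On $\mathcal K$, the quantity $v_i-d_i/2$ is non-increasing in $i$. Suppose that it is positive for $i=1$, and let $k$ be the last index at which it has that same value. Lowering $v_1,\dots,v_k$ by a small common amount keeps $v$ in $\mathcal K$. Optimality then gives
\[
Z(m_k,t)=\sum_{i\le k}\bar p_i\xi_i\ge\sum_{i\le k}\bar p_iv_i>\Omega(m_k)/2,
\]
a contradiction. By symmetry, $|v_i|\le d_i/2$ for all $i$. The policy is $e_i=\bar e_i/2-\bar p_iv_i$.
\end{proof}

\subsubsection{Grouping the devices}
Discard any devices of zero capacity, and let $M$ be the total rating of the rest. Put $B=500\varepsilon^{-4}$ and $b=1+3\varepsilon$.

Starting from $\mu_0=M$, let $\mu_k$ be the largest $m\in[0,\mu_{k-1}/(1+\varepsilon)]$ with $\Omega(m)\ge B\Omega(\mu_{k-1})$, or $0$ if there is none. Since $\Omega(\mu_1)>0$ and $\Omega$ is bounded, there is a first $N$ with $\mu_N=0$. Write
\[
a_k=\Omega(\mu_k),\qquad\pi_k=\mu_{k-1}-\mu_k,\qquad\eta_k=\varepsilon^2\mu_k .
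\]
Then $a_k\ge Ba_{k-1}$ for $k<N$. Also $\pi_k\ge\varepsilon\mu_k$ and $\pi_k\ge\varepsilon\mu_{k-1}/2$, so
\begin{equation}\label{eq:slack}
\eta_{k-1}+\eta_k\le(b-1)\pi_k .
\end{equation}

Fix a dispatch of $P$ by the original fleet; it is used only in the analysis. Let $Y_k$ be the cumulative output of the devices of shortest duration with total rating $M-\mu_k$, splitting one device if necessary. By \eqref{eq:knots}, the range of $Y_k$ has length at most $a_k$. The residual $R_k^*=P-\dot Y_k$ satisfies $|R_k^*|\le\mu_k$ and $|R_k^*-R_{k-1}^*|\le\pi_k$.

\subsubsection{The policy}
Let $\sat_c$ denote clipping to $[-c,c]$, and put $\kappa_k=\varepsilon^4\mu_k/(48a_k)$. Starting from $R_0=P$ and $z_k(0)=0$, define for $k=1,\dots,N$
\begin{gather*}
\lambda_k=\sat_{b\mu_k}(\kappa_kz_k),\qquad
\dot z_k=\sat_{b\pi_k}(R_{k-1}-\lambda_k),\\
R_k=R_{k-1}-\dot z_k,\qquad Z_k=z_1+\dots+z_k ,
\end{gather*}
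with $Z_0=0$. Each group thus tries to hold the residual at a slowly varying level $\lambda_k$. These Lipschitz equations have a unique solution, which is causal.

If $R_k>\lambda_k$ then $R_k=R_{k-1}-b\pi_k$, and if $R_k<\lambda_k$ then $R_k=R_{k-1}+b\pi_k$. By induction $|R_k|\le b\mu_k$. Hence $R_N=0$ and $Z_N=S$, so $|Z_N|\le a_N$.

\subsubsection{Comparison with the given dispatch}
For real $c$, put
\[
D_k^\pm(c)=[\pm R_k-c-\eta_k]_+-[\pm R_k^*-c]_+ .
\]
We claim that, for $k<N$, every $c$ and every interval $I$,
\begin{equation}\label{eq:claim}
|Z_k|\le Ba_k,\qquad\int_ID_k^\pm(c)\le Ba_k .
\end{equation}
This is clear for $k=0$. Assume it for $k-1$, where both bounds are at most $a_k$. We omit the index $k$ from $a,\mu,\pi,\eta,\kappa,\lambda,z$. By symmetry we treat $D_k^+$. We may take $|c|\le\mu$, since clipping $c$ to this range cannot decrease $D_k^+(c)$.

When $\lambda\le c+\eta$, \eqref{eq:slack} gives
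\[
[R_k-c-\eta]_+\le[R_{k-1}-c-\pi-\eta_{k-1}]_+ .
\]
Together with $R_k^*\ge R_{k-1}^*-\pi$, this gives $D_k^+(c)\le D_{k-1}^+(c+\pi)$. Therefore
\begin{equation}\label{eq:low}
\int_s^tD_k^+(c)\le a\quad\text{if $\lambda\le c+\eta$ on $[s,t]$}.
\end{equation}

When $\lambda\ge c+\eta/2$, we have in the same way
\[
[c+\eta/2-R_k]_+-[c-R_k^*]_+\le D_{k-1}^-(\pi-c).
\]
The identity $[y]_+=y+[-y]_+$ then gives
\[
D_k^+(c)\le R_k-R_k^*-\eta/2+D_{k-1}^-(\pi-c).
\]
Here $R_k-R_k^*=\dot Y_k-\dot Z_{k-1}-\dot z$. Thus, if $\lambda\ge c+\eta/2$ on $[s,t]$,
\begin{equation}\label{eq:high}
\int_s^tD_k^+(c)\le4a-\big(z(t)-z(s)\big)-\frac\eta2(t-s).
\end{equation}

Take $c=\mu$, for which $D_k^+(c)\ge0$. By \eqref{eq:high}, $z$ rises by at most $4a$ over any interval on which $\kappa z\ge\mu+\eta/2$. With the symmetric statement, this gives $|z|\le2\mu/\kappa+4a\le100a\varepsilon^{-4}$. The first part of \eqref{eq:claim} follows.

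For the second part, consider those components of $\{t\in I:\lambda>c+\eta/2\}$ on which $\lambda$ somewhere exceeds $c+\eta$. There are finitely many. Call one \emph{complete} if $\lambda=c+\eta/2$ at both of its ends. Since $|c|+\eta<b\mu$, the function $z$ then has equal values at the two ends, and in between it rises by at least $\eta/(2\kappa)=24a\varepsilon^{-2}$.

Apply \eqref{eq:high} to this rise, using $D_k^+(c)\ge-2\mu$. The rise takes time at least
\[
\frac{24a\varepsilon^{-2}-4a}{2\mu}\ge\frac{10a}{\eta}.
\]
By \eqref{eq:high} again, a complete component contributes at most $-a$ to the integral.

At most two components are incomplete, and each contributes at most $4a+200a\varepsilon^{-4}$. The rest of $I$ consists of intervals covered by \eqref{eq:low}, whose number exceeds the number of complete components by at most one. The total is at most $409a\varepsilon^{-4}\le Ba$. This proves \eqref{eq:claim}.

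\subsubsection{Returning to the devices}
Define $\tilde Z(y,t)$ by linear interpolation in $y$ of the values $\tilde Z(\mu_k,t)=Z_k(t)$, and put $\tilde Z=0$ for $y\ge M$. For $\mu_k\le y\le\mu_{k-1}$ we have $|\tilde Z|\le Ba_k$.

Either $\mu_k=\mu_{k-1}/(1+\varepsilon)$, in which case $a_k\le\Omega(y/(1+\varepsilon))$, or else $a_k\le Ba_{k-1}\le B\Omega(y)$ by the choice of $\mu_k$. In both cases
\[
|\tilde Z(y,t)|\le B^2\,\Omega\big(y/(1+\varepsilon)\big).
\]
We have $|\dot z_k|\le b\pi_k$ and $b(1+\varepsilon)\le1+7\varepsilon$. Hence $Z(m,t)=\tilde Z(m/b,t)$ satisfies Lemma~\ref{lem:real} for the $(1+7\varepsilon,2B^2)$-enlargement. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:causal}}
(a) Let $\rho>\alpha$. Choose $\varepsilon\in(0,1]$ with $1+7\varepsilon\le\rho/\alpha$, and put $\beta=5\cdot10^5\varepsilon^{-8}$. Suppose that $\beta W(p)\le\Omega(\rho p)$. By Corollary~\ref{cor:free}, the request is feasible from some state for the fleet with ratings multiplied by $\alpha/\rho$ and capacities divided by $\beta$. Theorem~\ref{thm:price}, applied to that fleet, gives the policy. The negative statement follows from Theorem~\ref{thm:main}(c).

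(b) For $q>0$, let $z_q$ solve the monotone differential inclusion
\[
\dot z_q\in P-q\operatorname{Sign}(z_q),\qquad z_q(0)=0,
\]
where $\operatorname{Sign}(0)=[-1,1]$. Thus $S-z_q$ pursues $S$ at speed at most $q$. The solution is unique, causal and continuous in $q$. Integrating from the last zero of $z_q$ gives $|z_q|\le W(q)$.

We average over speeds on a logarithmic scale, an idea that produces the same constant $r$ in the minimum latency problem \cite{GK}. Put $Z(0,t)=S(t)$ and
\[
Z(m,t)=\frac1{\ln r}\int_{m/r}^mz_q(t)\,\frac{dq}q,\qquad m>0.
\]
Then $|Z(m,t)|\le W(m/r)\le\Omega(m)/2$. For $0\le m'<m$,
\[
Z(m,\cdot)-Z(m',\cdot)=\frac1{\ln r}\Big(\int_{m'}^m-\int_{m'/r}^{m/r}\Big)(z_q-S)\frac{dq}q .
\]
Since $z_q-S$ is $q$-Lipschitz, this difference has Lipschitz constant at most $(m-m')(1+1/r)/\ln r=m-m'$. Lemma~\ref{lem:real} gives the policy.

Now let $\beta<2$, with $\rho$ arbitrary. Take one device of rating $K$ and capacity $\beta$, and another of rating $1$ and capacity $2$. Consider the two requests that vanish on $[0,1]$ and then ask for energy $+1$ or $-1$ at a constant rate over a time $h=\rho\beta/K$. Both satisfy $\beta W(p)\le\Omega(\rho p)$, on account of the first device alone.

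A causal policy is in the same state at time $1$ for both requests. In one of the two directions the first device can then contribute at most $\beta/2$, and the second at most $h$. For large $K$ we have $\beta/2+h<1$, so the policy fails. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:K}}
We may assume $S(0)=0$. Replace $S$ and each $\omega_j$ by their piecewise linear interpolants on a grid of spacing $T/N$, with the interpolant of $\omega_j$ constant beyond $T$. The latter is at most $\omega_j$ and is a finite sum of functions $\min(\bar ph,\bar e)$. Regard each of these functions as a device.

The window transform of the interpolant of $S$ is attained at grid points, so $W\le\Omega$ for the resulting fleet. By Corollary~\ref{cor:free}, the $(\alpha,1)$-enlargement can serve the request. Adding the cumulative outputs of the devices that belong to $\omega_j$ gives a function that vanishes at $0$ and has increments bounded by $\alpha\omega_j$. The Arzel\`a--Ascoli theorem gives the functions $S_j$ as $N\to\infty$.

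Conversely, take $\omega_i(h)=\min(\bar p_ih,\bar e_i)$. A decomposition with constant $\rho$ is then a dispatch of the $(\rho,\rho)$-enlargement from some initial state. Theorem~\ref{thm:main}(c) excludes $\rho<\alpha$. \hfill$\blacksquare$

\end{document}
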